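\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qv}{\langle B\rangle}
\begin{document}

\title{Comparison Theorem, Feynman-Kac Formula and Girsanov Transformation for $G$-BSDEs without Non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness, the comparison theorem, the nonlinear Feynman-Kac formula and the Girsanov theorem for the $G$-BSDE
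\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t)
\]
for every monotone sublinear function $G$. The generator is Lipschitz in $y$ and uniformly continuous in $z$ for the seminorms given by the possible covariances. For generators depending only on $z$, this condition is also necessary for uniformly continuous dependence on $\xi$. The range of integrability of the solution is optimal. No regularity theory of fully nonlinear PDEs is used.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Peng's $G$-expectation \cite{P} describes a $d$-dimensional martingale $B$ whose covariance rate $a_t=d\qv_t/dt$ is only known to lie in a compact convex set $\Gamma$ of nonnegative symmetric matrices. It is determined by $G(A)=\frac12\max_{\gamma\in\Gamma}\tr(\gamma A)$. One calls $G$ non-degenerate if every $\gamma\in\Gamma$ is positive definite. This excludes natural models, such as two Brownian motions with completely unknown correlation.

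A $G$-BSDE asks for a triple $(Y,Z,K)$, with $K$ a non-increasing $G$-martingale, such that
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t).
\end{equation}
For non-degenerate $G$ and Lipschitz $f,g$, Hu, Ji, Peng and Song solved \eqref{bsde} in \cite{HJPS1}. In \cite{HJPS2} they proved the comparison theorem, the Feynman-Kac formula and the Girsanov theorem. Non-degeneracy enters through Krylov's $C^{2,\alpha}$ estimate and through an auxiliary space built from $\gamma^{-1}$. It is also assumed in the extensions to uniformly continuous generators \cite{WZ} and to quadratic generators \cite{HLS,HTW}.

The closest work is that of Hu, Ji and Li \cite{HJL}. They solve \eqref{bsde} when $\Gamma$ is a block-diagonal product of a non-degenerate set and intervals $[0,\bar\sigma_l^2]$, the generator is Lipschitz, and each degenerate component $Z^l$ occurs only in the $d\langle B^l\rangle$ term. As they explain, the difficulty is to place $Z$ in the closure of the simple processes, even when $f=g=0$. General degenerate covariances are allowed for second order BSDEs by Possama\"{\i}, Tan and Zhou \cite{PTZ}, but their solutions lie in larger spaces of measurable processes and are not shown to belong to the spaces of the $G$-framework.

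Here we assume nothing about $\Gamma$. Write $|z|_\gamma=(z^\top\gamma z)^{1/2}$ and $F=f+\tr(g\gamma)$. Our condition on the generator is
\begin{equation}\label{U}
|F(t,y,z,\gamma)-F(t,y',z',\gamma)|\le L|y-y'|+\phi(|z-z'|_\gamma),\qquad\gamma\in\Gamma,
\end{equation}
where $\phi$ is a modulus of continuity. The use of $|z|_\gamma$ comes from second order BSDEs \cite{STZ2,PTZ}. Condition \eqref{U} covers the generators of \cite{HJPS2,HJL,WZ}. It does not cover quadratic generators, which we do not treat.

We first prove the comparison theorem under \eqref{U} (Theorem \ref{comp}). We then show that \eqref{bsde} has a unique solution for every $\xi\in L_G^\beta$, $\beta>1$, with moments of every order $\alpha<\beta$ (Theorem \ref{main}). The $G$-martingale representation is obtained by mollifying the solution of the $G$-heat equation. The nonlinear equation is solved by Picard iteration in $(Y,Z)$. The presence of $K$ has been regarded as an obstacle to this iteration (see \cite{WZ,HTW}). We overcome it by allowing the error under each probability to contain a small multiple of the expected decrease of $K$.

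Both the hypothesis and the conclusion are sharp. For generators depending only on $z$, \eqref{U} holds if and only if $Y_0$ is a uniformly continuous function of $\xi\in L^\beta_G$ (Theorem \ref{nec}). The value $\alpha=\beta$ fails whenever $G$ is not linear (Proposition \ref{doob}).

Finally, we prove the Feynman-Kac formula (Theorem \ref{FK}) and the Girsanov theorem (Theorem \ref{gir}) for every $G$. The latter allows drifts containing both $ds$ and $d\qv$ terms; the degenerate Girsanov theorem of Liu \cite{Liu} concerns $d\qv$ drifts. We also show that the Lipschitz condition of \cite{HJPS2} alone does not give existence when $G$ is degenerate.

Section 2 fixes the framework. Section 3 contains the comparison theorem and the estimates, and Section 4 the existence theorem and its sharpness. Sections 5 and 6 treat the Feynman-Kac formula and the Girsanov transformation.

\section{Preliminaries}

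Let $\Omega=C_0([0,T];\R^d)$, with canonical process $B$ and natural filtration $(\cF_t)$. Let $Lip(\Omega_t)$ consist of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. We refer to \cite{P} for the $G$-expectation $\E$, the conditional expectations $\E_t$, and the completion $L_G^p$ of $Lip(\Omega_T)$. A $G$-martingale is a process with $\E_s[M_t]=M_s$ for $s\le t$.

Let $\cP$ be the set of laws under which $B$ is a martingale with $d\qv_t=a_tdt$ and $a_t\in\Gamma$. We fix one progressively measurable version of $a$ for all of $\cP$. Let $W$ denote a standard Brownian motion, and $P_\gamma\in\cP$ the law of $\gamma^{1/2}W$. The following result holds for every $G$.

\begin{theorem}[\cite{DHP,DNS}]\label{rep}
The set $\cP$ is weakly compact, and $\E[X]=\max_{P\in\cP}E_P[X]$ for $X\in L_G^1$. For $X\in Lip(\Omega_T)$, this is also the supremum of $E[X(\int_0^\cdot\sigma dW)]$ over the $W$-adapted step processes $\sigma$ with values in $\{\gamma^{1/2}:\gamma\in\Gamma\}$.
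\end{theorem}

For Borel $X$ put $\|X\|_p=\sup_{P\in\cP}E_P[|X|^p]^{1/p}$. Relations between random variables are understood $P$-a.s.\ for every $P\in\cP$, unless a particular $P$ is named. We write $E_t^P=E_P[\,\cdot\,|\cF_t]$ and $\cP(t,P)=\{P^*\in\cP:P^*=P\text{ on }\cF_t\}$. The set $\cP$ is stable under conditioning and concatenation. In particular, if a stopping time $\tau$ takes finitely many values $t_i$ and $P_i\in\cP(t_i,P)$, then
\begin{equation}\label{paste}
A\mapsto\sum_iP_i(A\cap\{\tau=t_i\})\quad\text{belongs to }\cP .
\end{equation}
The next lemma is standard (compare \cite{STZ1,HJ}).

\begin{lemma}\label{opt}
Let $X\in L_G^1$ and $P\in\cP$. Then $E_t^P[X]\le\E_t[X]$ $P$-a.s., and equality holds for some $P^*\in\cP(t,P)$ in place of $P$. In particular, if $K$ is a non-increasing $G$-martingale, there is $P^*\in\cP(t,P)$ with $K_T=K_t$ $P^*$-a.s.
\end{lemma}

\begin{proof}
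Let $X=\varphi(\zeta,\zeta')\in Lip(\Omega_T)$, where $\zeta$ consists of values of $B$ up to time $t$ and $\zeta'$ of increments after $t$. Then $\E_t[X]=\E[\varphi(x,\zeta')]|_{x=\zeta}$, and conditioning gives the inequality. Partition the range of $\zeta$ into countably many small cells, and continue $P$ on each cell by a law that is optimal at one of its points. This gives
\[
\sup_{P^*\in\cP(t,P)}E_{P^*}[X]=E_P[\E_t[X]].
\]
Both statements extend to $L_G^1$ by density. The set $\cP(t,P)$ is compact. The map $P^*\mapsto E_{P^*}[X]$ is continuous, being a uniform limit of continuous maps. So the supremum is attained, and a maximizer gives equality. For the last assertion take $X=K_T-K_t$.
\end{proof}

A \emph{simple process} is a step process on a deterministic partition $(t_i)$ whose value on $[t_i,t_{i+1})$ has components in $Lip(\Omega_{t_i})$. For $p>1$ we use the following completions.
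\begin{itemize}
\item $S_G^p$: of the processes $\psi(t,B_{t_1\wedge t},\dots,B_{t_m\wedge t})$, with $\psi$ bounded and Lipschitz, under $\|Y\|_{S^p}=\|\sup_t|Y_t|\|_p$.
\item $H_G^p$: of the $\R^d$-valued simple processes under $\|Z\|_{H^p}=\|(\int_0^T|Z_s|_{a_s}^2ds)^{1/2}\|_p$.
\item $D_G^p$: of the processes $b+\tr(ca)$, with $b,c$ simple, under $\|h\|_{D^p}=\|\int_0^T|h_s|ds\|_p$.
\end{itemize}
An element of $H_G^p$ is a progressively measurable process, determined up to the kernel of $a$. For $Z\in H_G^p$ and $h\in D_G^p$, the processes $\int ZdB$ and $\int h\,ds$ belong to $S_G^p$. The first is a martingale under every $P\in\cP$, and adding it to a $G$-martingale gives a $G$-martingale.

A generator is a progressively measurable function $F(t,\omega,y,z)$. For \eqref{bsde} it is $f(t,y,z)+\tr(g(t,y,z)a_t)$. We use two assumptions.
\begin{description}
\item[(H1)] For some $\beta>1$, $F(\cdot,y,z)\in D_G^\beta$ for all $y,z$.
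\item[(H2)] There is $L\ge0$, and for each $\eta>0$ a number $n=n_\eta$, such that
\[
|F(t,y,z)-F(t,y',z')|\le L|y-y'|+n|z-z'|_{a_t}+\eta\quad\text{for all }y,y',z,z'.
\]
\end{description}
Condition \eqref{U} implies (H2), by subdivision of the segment $[z,z']$. If $\eta=0$ is allowed in (H2), we speak of the \emph{Lipschitz case}. Under (H2), the process $F(\cdot,Y,Z)$ does not depend on the representative of $Z$.

\begin{lemma}\label{sub}
Under (H1) and (H2), $(Y,Z)\mapsto F(\cdot,Y,Z)$ maps $S_G^\alpha\times H_G^\alpha$ continuously into $D_G^\alpha$ for $1<\alpha\le\beta$.
\end{lemma}

\begin{proof}
By (H2) the map is uniformly continuous for the norm $\|Y\|_{D^\alpha}+\|Z\|_{H^\alpha}$. So it suffices to show that $F(\cdot,Y,Z)\in D_G^\alpha$ for simple $Y,Z$. Cover their range by finitely many small balls with centres $(y_k,z_k)$, and take a subordinate Lipschitz partition of unity $(\chi_k)$. Then $\sum_k\chi_k(Y,Z)F(\cdot,y_k,z_k)$ belongs to $D_G^\alpha$ and is uniformly close to $F(\cdot,Y,Z)$.
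\end{proof}

\begin{definition}
Let $\mathfrak S^\alpha=S_G^\alpha\times H_G^\alpha\times S_G^\alpha$, where $\alpha>1$, and let $h\in D_G^\alpha$. A triple $(Y,Z,K)\in\mathfrak S^\alpha$ is a \emph{supersolution} of $(\xi,h)$ if $K$ is non-increasing, $K_0=0$ and
\[
Y_t=\xi+\int_t^Th_sds-\int_t^TZ_sdB_s-(K_T-K_t),\qquad 0\le t\le T.
\]
It is a \emph{solution} if $K$ is also a $G$-martingale. When $h=F(\cdot,Y,Z)$ we call it a (super)solution of $(\xi,F)$. We put $\mathfrak S^{\beta-}=\bigcap_{1<\alpha<\beta}\mathfrak S^\alpha$.
\end{definition}

For non-degenerate $G$ this is the notion of solution in \cite{HJPS2}. The zero triple solves $(0,0)$.

\begin{example}
Let $\Gamma$ be the set of $2\times2$ correlation matrices, and let $\varrho\in[-1,1]$ be the off-diagonal entry of $\gamma$. Then $2|z|_\gamma^2=(1+\varrho)(z_1+z_2)^2+(1-\varrho)(z_1-z_2)^2$. Hence
\[
F=(1+\varrho)\psi_1(z_1+z_2)+(1-\varrho)\psi_2(z_1-z_2)
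\]
satisfies (H1) and (H2) for all uniformly continuous $\psi_1,\psi_2$. This $\Gamma$ is not of the product form in \cite{HJL}.
\end{example}

\section{Comparison theorem of $G$-BSDEs}

In this section $(Y,Z,K)$ and $(Y',Z',K')$ are supersolutions of $(\xi,h)$ and $(\xi',h')$. We write $\Delta Y=Y-Y'$, and similarly for the other quantities. Given $F$ satisfying (H2), we put
\[
r=\big(h-F(\cdot,Y,Z)\big)-\big(h'-F(\cdot,Y',Z')\big).
\]
Constants denoted by $C_\eta$ may depend on $n_\eta$. Constants denoted by $C$ do not depend on $\eta$.

\subsection{Linearization}

Instead of enlarging the space as in \cite{HJPS2}, we linearize under a probability for which $K$ is constant.

\begin{lemma}\label{lin}
Let $t\le s$ and $\eta>0$, and let $P\in\cP$ satisfy $K_s=K_t$ $P$-a.s. There are a process $\lambda$ with $|\lambda|\le L$ and a probability $Q=D\cdot P$ such that, with $e_v=\exp\int_t^v\lambda$,
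\begin{equation}\label{lin1}
\Delta Y_t\le E_t^Q\Big[e_s\Delta Y_s+\int_t^se_v(r_v+\eta)dv\Big]\qquad P\text{-a.s.}
\end{equation}
Here $E_t^P[D]=1$ and $E_t^P[D^q]\le e^{q(q-1)n^2T/2}$ for $q\ge1$. Consequently, for $p>1$,
\begin{equation}\label{lin2}
\Delta Y_t\le C_\eta\, E_t^P\Big[\Big((\Delta Y_s)^++\int_t^sr_v^+dv\Big)^p\Big]^{1/p}+Te^{LT}\eta\qquad P\text{-a.s.}
\end{equation}
In the Lipschitz case one may take $\eta=0$.
\end{lemma}

\begin{proof}
By (H2), $F(\cdot,Y,Z)-F(\cdot,Y',Z')=c\,(L|\Delta Y|+n|\Delta Z|_a+\eta)$ for a process $c$ with $|c|\le1$. Put $\lambda=cL\operatorname{sgn}\Delta Y$ and $\theta=cn\Delta Z/|\Delta Z|_a$, with $\theta=0$ where $|\Delta Z|_a=0$. Then $|\theta|_a\le n$ and
\[
\Delta h=r+c\eta+\lambda\Delta Y+\theta^\top a\Delta Z .
\]
Let $D$ be the stochastic exponential of $\int_t^\cdot\theta dB$ at time $s$. Its moment bounds follow from $|\theta|_a\le n$. On $[t,s]$ we have $dK=0$, so
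\[
d(e_v\Delta Y_v)=e_v\big[-(r_v+c_v\eta)dv+\Delta Z_v(dB_v-a_v\theta_vdv)-dK'_v\big].
\]
The stochastic integral is a $Q$-martingale by Girsanov's theorem, H\"older's inequality and $\Delta Z\in H_G^\alpha$. Since $-dK'\ge0$, we obtain \eqref{lin1}. H\"older's inequality then gives \eqref{lin2}.
\end{proof}

\subsection{Comparison theorem and estimates}

\begin{theorem}\label{comp}
Let $G$ be arbitrary. Let $(Y,Z,K)$ be a solution of $(\xi,F)$ and $(Y',Z',K')$ a supersolution of $(\xi',F')$, with $\xi\le\xi'$. Assume one of the following:
\begin{enumerate}
\item[(i)] $F$ satisfies (H2) and $F(\cdot,Y',Z')\le F'(\cdot,Y',Z')$;
\item[(ii)] $F'$ satisfies (H2) and $F(\cdot,Y,Z)\le F'(\cdot,Y,Z)$.
\end{enumerate}
Then $Y\le Y'$.
\end{theorem}

\begin{proof}
Define $r$ using the generator that satisfies (H2). In both cases $r\le0$. Given $t$ and $P$, choose $P^*\in\cP(t,P)$ with $K_T=K_t$ $P^*$-a.s. By \eqref{lin2}, $\Delta Y_t\le Te^{LT}\eta$ $P^*$-a.s. As $\Delta Y_t$ is $\cF_t$-measurable, this also holds $P$-a.s. Let $\eta\to0$ and use the continuity of the paths.
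\end{proof}

For \eqref{bsde}, the inequality $F\le F'$ holds if $f-f'+2G(g-g')\le0$. This is the condition found in \cite{HH} for non-degenerate $G$.

The following estimates adapt those of \cite{STZ1,Song,HJPS1}.

\begin{proposition}\label{est}
Let both triples belong to $\mathfrak S^\alpha$, $\alpha>1$.
\begin{enumerate}
\item[(i)] If both are solutions and $p>\alpha$, then
\[
\|\Delta Y\|_{S^\alpha}\le C_\eta\big(\|\Delta\xi\|_p+\|r\|_{D^p}\big)+Te^{LT}\eta.
\]
\item[(ii)] For supersolutions,
\[
\|\Delta Z\|_{H^\alpha}^2\le C\|\Delta Y\|_{S^\alpha}\big(\|\Delta Y\|_{S^\alpha}+\|\Delta h\|_{D^\alpha}+\|K_T\|_\alpha+\|K_T'\|_\alpha\big).
\]
\item[(iii)] If $|\Delta Y|\le\rho$ on $[t,s]$ for a constant $\rho$, then for every $P\in\cP$,
\[
E_t^P\int_t^s|\Delta Z|_a^2dv\le E_t^P|\Delta Y_s|^2+2\rho E_t^P\Big[\int_t^s|\Delta h|dv+(K_t-K_s)+(K'_t-K'_s)\Big].
\]
\end{enumerate}
\end{proposition}

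\begin{proof}
(i) Put $X=|\Delta\xi|+\int_0^T|r|dv$ and $V=\Delta Y-Te^{LT}\eta$. Fix $P$, $x>0$ and a finite grid $(t_i)$ containing $T$. Let $\tau$ be the first grid time at which $V>x$, with $\tau=T$ if there is none. Choose $P_i\in\cP(t_i,P)$ with $K_T=K_{t_i}$ $P_i$-a.s. By \eqref{lin2} and \eqref{paste},
\[
x^pP(\max_iV_{t_i}>x)\le C_\eta\sum_iE_{P_i}[X^p1_{\{\tau=t_i\}}]\le C_\eta\|X\|_p^p.
\]
Refining the grid gives the same bound for $\sup_tV_t$. Since $\alpha<p$, this weak type bound gives $\|\sup_tV_t^+\|_\alpha\le C_\eta\|X\|_p$. Now exchange the two solutions.

(ii), (iii) It\^o's formula gives
\[
|\Delta Y_t|^2+\int_t^s|\Delta Z|_a^2dv=|\Delta Y_s|^2+2\int_t^s\Delta Y(\Delta h\,dv-dK+dK')-2\int_t^s\Delta Y\Delta ZdB .
\]
For (iii), take conditional expectations. For (ii), take $t=0$, $s=T$ and the power $\alpha/2$. By the Burkholder-Davis-Gundy (BDG) inequality, the last term contributes at most $C(\|\Delta Y\|_{S^\alpha}\|\Delta Z\|_{H^\alpha})^{\alpha/2}$. Young's inequality absorbs the factor containing $\Delta Z$.
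\end{proof}

\begin{proposition}\label{clos}
Assume (H1), (H2) and $\xi\in L_G^\beta$. Let $(Y^k,Z^k,K^k)\in\mathfrak S^{\beta-}$ be solutions of $(\xi^k,h^k)$ with
\[
\|\xi^k-\xi\|_\beta+\|h^k-F(\cdot,Y^k,Z^k)\|_{D^\beta}\to0.
\]
Then they converge in every $\mathfrak S^\alpha$, $1<\alpha<\beta$, to a solution of $(\xi,F)$.
\end{proposition}

\begin{proof}
By Proposition \ref{est}(i), letting first the indices tend to infinity and then $\eta\to0$, $(Y^k)$ is Cauchy in $S_G^\alpha$. Condition (H2), the equation and the BDG inequality now give
\[
\|h^k\|_{D^\alpha}+\|K^k_T\|_\alpha\le C(1+\|Z^k\|_{H^\alpha}).
\]
Proposition \ref{est}(ii), applied with the zero triple, yields $\|Z^k\|_{H^\alpha}^2\le C(1+\|Z^k\|_{H^\alpha})$. So all these norms are bounded. A second application shows that $(Z^k)$ is Cauchy in $H_G^\alpha$. Let $Y,Z$ be the limits. By Lemma \ref{sub}, $h^k\to F(\cdot,Y,Z)$ in $D_G^\alpha$. Hence $K^k$ converges in $S_G^\alpha$, and its limit is a non-increasing $G$-martingale.
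\end{proof}

\section{Existence of solutions}

\subsection{Representation of $G$-martingales}

The idea that mollification produces smooth supersolutions of a Bellman equation is due to Krylov \cite{Kr}. Supersolutions suffice for us, because Proposition \ref{est}(ii) uses only the monotonicity of $K$.

\begin{theorem}\label{mart}
Let $G$ be arbitrary, $\beta>1$, $\xi\in L_G^\beta$ and $h\in D_G^\beta$. Then $(\xi,h)$ has a solution in $\mathfrak S^{\beta-}$, with $Y_t=\E_t[\xi+\int_t^Th_sds]$.
\end{theorem}

\begin{proof}
Replacing $\xi$ by $\xi+\int_0^Th_sds$, we may assume $h=0$. By Proposition \ref{clos} with $F=0$, we may assume that $\xi$ is a bounded Lipschitz function of $B_{t_1},\dots,B_{t_m}$, where $0=t_0<\dots<t_m=T$. It suffices to construct $Z$ and $K$ on each interval $[t_{i-1},t_i]$.

On this interval $Y_t:=\E_t[\xi]=u(t,B_t;\zeta)$, where $\zeta=(B_{t_1},\dots,B_{t_{i-1}})$ and
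\[
u(t,x;\zeta)=\E[\psi(\zeta,x+\sqrt{t_i-t}\,N)].
\]
Here $\psi$ is bounded and Lipschitz, $N$ is $G$-normal, and $\zeta$ is treated as a parameter. The formula defines $u$ for all $t\le t_i$. The function $u$ is bounded, Lipschitz in $(x,\zeta)$ and $\frac12$-H\"older in $t$. By the semigroup property and Theorem \ref{rep},
\[
u(t,x;\zeta)\ge E[u(t+\delta,x+\gamma^{1/2}W_\delta;\zeta)],\qquad\gamma\in\Gamma,\quad t+\delta\le t_i .
\]
Let $u^\varepsilon$ be the convolution of $u$ in $(t,x)$ with a smooth probability density supported in $(0,\varepsilon)\times\{|x|<\varepsilon\}$. The inequality above is linear and translation invariant, so it holds for $u^\varepsilon$. Dividing by $\delta$ and letting $\delta\to0$ gives
\[
\partial_tu^\varepsilon+\tfrac12\tr(\gamma D^2u^\varepsilon)\le0\qquad\text{for all }\gamma\in\Gamma.
\]
The derivatives of $u^\varepsilon$ in $(t,x)$ are bounded and Lipschitz in $(t,x,\zeta)$. By It\^o's formula,
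\[
Y^\varepsilon=u^\varepsilon(\cdot,B;\zeta),\quad Z^\varepsilon=Du^\varepsilon(\cdot,B;\zeta),\quad
K^\varepsilon=\int_{t_{i-1}}^\cdot\big(\partial_tu^\varepsilon+\tfrac12\tr(a_sD^2u^\varepsilon)\big)(s,B_s;\zeta)ds
\]
form a supersolution with $h=0$, which lies in every $\mathfrak S^\alpha$.

The $Y^\varepsilon$ are uniformly bounded and converge uniformly to $Y$. The equation gives $\|K^\varepsilon_{t_i}\|_\alpha\le C(1+\|Z^\varepsilon\|_{H^\alpha})$. As in the proof of Proposition \ref{clos}, two applications of Proposition \ref{est}(ii) show that $(Z^\varepsilon)$ is bounded and then Cauchy in $H_G^\alpha$. Let $Z$ be its limit. Then $K^\varepsilon$ converges in $S_G^\alpha$ to $K=Y-Y_{t_{i-1}}-\int_{t_{i-1}}^\cdot ZdB$. So $K$ is non-increasing. It is a $G$-martingale because $Y$ is one.
\end{proof}

\subsection{Picard iteration}

\begin{lemma}\label{pic}
Assume (H1) and (H2), with $F(\cdot,0,0)$ bounded. Let $\eta>0$, $n=n_\eta$ and $0<\kappa\le\frac12$. Let $\delta>0$ satisfy
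\[
n\sqrt\delta\le\kappa,\qquad L\delta+4n\sqrt\delta\le\tfrac12 .
\]
Let $I=[s-\delta,s]\subset[0,T]$, and let $\zeta\in L_G^\beta$ be bounded and $\cF_s$-measurable. Then there are a process $h$ and a solution $(Y,Z,K)\in\mathfrak S^{\beta-}$ of $(\zeta,h)$ on $I$ such that
\begin{equation}\label{res}
E_t^P\int_t^s|h-F(\cdot,Y,Z)|dv\le3\eta\delta+\kappa E_t^P[K_t-K_s],\qquad t\in I,\ P\in\cP.
\end{equation}
Moreover $Y_t$ and $E_t^P[K_t-K_s]$ are bounded uniformly in $t$ and $P$.
\end{lemma}

\begin{proof}
Put $h^0=0$. Let $(Y^j,Z^j,K^j)$ solve $(\zeta,h^j)$ on $I$, and put $h^{j+1}=F(\cdot,Y^j,Z^j)$. By Theorem \ref{mart} and Lemma \ref{sub}, these triples exist and lie in $\mathfrak S^{\beta-}$. For $t\in I$ and $P\in\cP$ write
\[
k_j=E_t^P[K^j_t-K^j_s]\ge0,\qquad R_j=E_t^P\int_t^s|h^{j+1}-h^j|dv .
\]
We show by induction that $Y^j$ and $k_j$ are uniformly bounded, and that
\begin{equation}\label{ind}
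R_j\le\rho_j+\kappa k_j\quad\text{for all }t\text{ and }P,
\end{equation}
where the $\rho_j$ are constants with $\rho_{j+1}=\frac12\rho_j+\eta\delta$.

Let $|\zeta|\le M$. Then $|Y^0|\le M$ and $k_0\le2M$. Proposition \ref{est}(iii), applied with the zero triple, gives $E_t^P\int_t^s|Z^0|_a^2dv\le5M^2$. By (H2), $R_0$ is bounded by a constant $\rho_0$.

Assume the claim for $j$, and write $\rho=\rho_j$. Taking conditional expectations in the two equations gives
\begin{equation}\label{id}
Y_t^{j+1}-Y_t^j=E_t^P\int_t^s(h^{j+1}-h^j)dv+k_{j+1}-k_j .
\end{equation}
The left side is $\cF_t$-measurable, so it can be estimated under any element of $\cP(t,P)$. By Lemma \ref{opt} we can choose one with $k_{j+1}=0$. Under it, the right side is at most $R_j-k_j\le\rho$. We can also choose one with $k_j=0$. Under it, the right side is at least $-R_j\ge-\rho$. Hence
\[
|Y^{j+1}-Y^j|\le\rho\quad\text{on }I.
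\]

Now let $P$ be arbitrary. By \eqref{id}, $|k_{j+1}-k_j|\le\rho+R_j\le2\rho+\frac12k_j$. Thus $k_{j+1}$ is uniformly bounded, and
\[
k_j\le4\rho+2k_{j+1},\qquad R_j\le3\rho+k_{j+1}.
\]
The terminal values agree, so Proposition \ref{est}(iii) gives
\[
E_t^P\int_t^s|Z^{j+1}-Z^j|_a^2dv\le2\rho(R_j+k_j+k_{j+1})\le2\rho(7\rho+4k_{j+1})\le(4\rho+k_{j+1})^2 .
\]
By (H2) and the Cauchy-Schwarz inequality,
\[
R_{j+1}\le L\delta\rho+n\sqrt\delta\,(4\rho+k_{j+1})+\eta\delta\le\tfrac12\rho+\eta\delta+\kappa k_{j+1}.
\]
This completes the induction. Since $\rho_j\to2\eta\delta$, the $j$-th triple satisfies \eqref{res} for large $j$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be arbitrary, let $F$ satisfy (H1) and (H2), and let $\xi\in L_G^\beta$. Then $(\xi,F)$ has a unique solution, and it belongs to $\mathfrak S^\alpha$ for every $1<\alpha<\beta$.
\end{theorem}

\begin{proof}
Theorem \ref{comp} gives uniqueness of $Y$. Proposition \ref{est}(ii) then gives uniqueness of $Z$, and hence of $K$. We prove existence in two steps.

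Step 1. Suppose that $\xi$ and $F(\cdot,0,0)$ are bounded. Fix $\eta$ and $\kappa$, and divide $[0,T]$ into equal intervals short enough for Lemma \ref{pic}. Apply the lemma on these intervals, starting from the last, and concatenate. We obtain a solution $(Y,Z,K)\in\mathfrak S^{\beta-}$ of $(\xi,h)$ with bounded $Y$. Put $r=h-F(\cdot,Y,Z)$. Let $m$, $k$ and $R$ be the smallest constants bounding, respectively,
\[
|Y_t|,\qquad E_t^P[K_t-K_T],\qquad E_t^P\int_t^T|r|dv
\]
for all $t$ and $P$. They are finite. Summing \eqref{res} gives
\begin{equation}\label{R}
R\le3\eta T+\kappa k .
\end{equation}
The identity $(\int_t^T|r|)^q=q\int_t^T|r_v|(\int_v^T|r|)^{q-1}dv$ gives, by induction on the integer $q$,
\begin{equation}\label{energy}
E_t^P\Big[\Big(\int_t^T|r|dv\Big)^q\Big]\le q!\,R^q .
\end{equation}

We next bound $k$. In doing so we use (H2) only with $1$ in place of $\eta$, so the constants do not depend on $\eta$, $\kappa$ or the partition. Compare $(Y,Z,K)$ with the zero triple in both directions, using Lemma \ref{opt}, \eqref{lin2} with $p=2$, and \eqref{energy}. This gives $m\le C(1+R)$. Put $z=(E_t^P\int_t^T|Z|_a^2dv)^{1/2}$. Condition (H2) and the equation give
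\[
E_t^P\int_t^T|h|dv+E_t^P[K_t-K_T]\le C(1+R+z).
\]
By Proposition \ref{est}(iii), $z$ is finite and $z^2\le C(1+R)(1+R+z)$. Hence $z\le C(1+R)$, and then $k\le C(1+R)$.

For $\kappa\le1/(2C)$, \eqref{R} now gives $R\le6\eta T+2C\kappa$. Let $\eta=\kappa\to0$. By \eqref{energy}, $\|r\|_{D^\beta}\to0$. Proposition \ref{clos} provides a solution of $(\xi,F)$.

Step 2. In general, choose $\xi^j\in Lip(\Omega_T)$ converging to $\xi$ in $L_G^\beta$, and bounded $\ell^j$ converging to $F(\cdot,0,0)$ in $D_G^\beta$. Step 1 applies to $\xi^j$ and $F-F(\cdot,0,0)+\ell^j$. By Proposition \ref{clos}, the corresponding solutions converge to a solution of $(\xi,F)$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the existence theorems of \cite{HJPS1,HJL}. For non-degenerate $G$ it also strengthens that of \cite{WZ}, which assumes $\beta>2$, a diagonal matrix $g$, and an additional condition on the Lipschitz approximations of the generator.
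\end{remark}

\subsection{Sharpness}

Without (H2), the value of $F$ may depend on the representative of $Z$. In that case a solution is understood to include a choice of representative.

\begin{theorem}\label{nec}
Let $G$ be arbitrary and $\beta>1$. Let the generator be $F(z,a_t)$, where $F(z,\gamma)=f(z)+\tr(g(z)\gamma)$ with $f,g$ continuous. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition (H2) holds.
\item[(b)] There is a non-decreasing function $\omega$ with $\omega(0+)=0$ such that any two solutions with terminal values $\xi,\xi'\in L_G^\beta$ satisfy $|Y_0-Y_0'|\le\omega(\|\xi-\xi'\|_\beta)$.
\end{enumerate}
Moreover, $\omega$ can be taken linear if and only if we are in the Lipschitz case.
\end{theorem}

\begin{proof}
Assume (a). Lemma \ref{opt} and \eqref{lin2} give (b) with $\omega(x)=\inf_\eta(C_\eta x+Te^{LT}\eta)$. In the Lipschitz case they give a linear $\omega$.

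Assume (b). Fix $z,v\in\R^d$, $\gamma_0\in\Gamma$ and $\epsilon>0$ with $\epsilon^2\ge T|v|_{\gamma_0}^2$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\epsilon^2]$ and to $0$ on $[2\epsilon^2,\infty)$. Put
\begin{equation}\label{M}
x_t=v^\top\qv_tv,\qquad M_t=\int_0^t\chi(x_s)v\,dB_s .
\end{equation}
Then $\langle M\rangle_T=\int_0^T\chi(x_s)^2dx_s\le2\epsilon^2$, so $\|M_T\|_p\le C_p\epsilon$ for every $p$. Define
\[
c(x,\gamma)=F(z+\chi(x)v,\gamma)-F(z,\gamma),\qquad
w(t,x)=\sup_{\gamma(\cdot)}\int_t^Tc\Big(x+\int_t^s|v|^2_{\gamma(u)}du,\gamma(s)\Big)ds,
\]
where $\gamma(\cdot)$ runs over the deterministic measurable $\Gamma$-valued functions. Both $c$ and $w$ are bounded and uniformly continuous. Hence
\[
K'_t=w(t,x_t)-w(0,0)+\int_0^tc(x_s,a_s)ds
\]
belongs to every $S_G^p$. It is non-increasing, by dynamic programming along each path. Any $P\in\cP$ can be continued after time $t$ by a nearly optimal deterministic covariance, chosen according to a fine finite partition of the range of $x_t$. This makes $K'_T-K'_t$ as close to $0$ as we wish. By Lemma \ref{opt}, $K'$ is a $G$-martingale.

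Direct substitution shows that the following two triples are solutions:
\begin{align*}
Y_t&=z\cdot B_t-\int_0^tF(z,a_s)ds,& Z&=z,& K&=0;\\
Y'_t&=Y_t+M_t+w(t,x_t),& Z'_t&=z+\chi(x_t)v,& K'&\text{ as above}.
\end{align*}
Their terminal values differ by $M_T$, and $Y_0'-Y_0=w(0,0)$. Along the constant control $\gamma_0$ we have $\chi=1$. Therefore
\[
T\big(F(z+v,\gamma_0)-F(z,\gamma_0)\big)\le w(0,0)\le\omega(C_\beta\epsilon).
\]
We may exchange $z$ and $z+v$, so the same bound holds for the absolute value. Given $\eta$, choose $\epsilon$ with $\omega(C_\beta\epsilon)\le T\eta$. Subdividing $[z,z']$ gives
\[
|F(z,\gamma)-F(z',\gamma)|\le\eta\big(1+\sqrt T|z-z'|_\gamma/\epsilon\big),
\]
which is (H2). If $\omega$ is linear, let instead $\epsilon\downarrow\sqrt T|v|_{\gamma_0}$.
\end{proof}

The restriction $\alpha<\beta$ cannot be removed, even for $F=0$ and non-degenerate $G$.

\begin{proposition}\label{doob}
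Suppose that $\Gamma$ has more than one point, and let $\beta>1$. There is $\xi\in L_G^\beta$ with $\xi\ge0$ and $\|\sup_t\E_t[\xi]\|_\beta=\infty$.
\end{proposition}

\begin{proof}
Choose $\gamma_0,\gamma_1\in\Gamma$ and $v\in\R^d$ with $c=|v|_{\gamma_0}^2-|v|_{\gamma_1}^2>0$. Put
\[
\theta^N_s=N\Big(1-N^2\big|v^\top\qv_sv-s|v|^2_{\gamma_0}\big|\Big)^+ .
\]
Let $S^N$ be the stochastic exponential of $\int\theta^Nv\,dB$, and let $\xi_N=(S_T^N)^{1/\beta}$. Since $\theta^N$ is bounded, $\xi_N\in L_G^\beta$ and $\|\xi_N\|_\beta=1$.

Consider the law with covariance $\gamma_0$ up to time $t$ and $\gamma_1$ afterwards. Under it, $\theta_s^N=N(1-cN^2(s-t))^+$ for $s\ge t$, so $\int_t^T(\theta^N_s)^2ds\le1/c$. Lemma \ref{opt} and Jensen's inequality for the exponential give
\[
\E_t[\xi_N]^\beta\ge c_1S_t^N\quad P_{\gamma_0}\text{-a.s.},\qquad c_1=\exp\big(-|v|_{\gamma_1}^2/(2c)\big).
\]
Under $P_{\gamma_0}$ we have $\theta^N=N$. So $\sup_tS_t^N$ has the law of the supremum of $e^{W_s-s/2}$ over $s\le N^2|v|^2_{\gamma_0}T$, where $W$ is one-dimensional. The supremum over all $s$ exceeds $x\ge1$ with probability $1/x$, and is not integrable. We can therefore choose $N_k$ with $E_{P_{\gamma_0}}[\sup_tS_t^{N_k}]\ge4^{k\beta}$. Then $\xi=\sum_k2^{-k}\xi_{N_k}$ belongs to $L_G^\beta$, and $\|\sup_t\E_t[\xi]\|_\beta^\beta\ge c_12^{k\beta}$ for every $k$.
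\end{proof}

\section{Nonlinear Feynman-Kac formula}

Consider the $\R^m$-valued $G$-SDE
\[
dX_s^{t,x}=b(s,X_s^{t,x},a_s)ds+\sigma(s,X_s^{t,x})dB_s,\qquad X_t^{t,x}=x .
\]
Let $Y^{t,x}$ be the first component of the solution on $[t,T]$ with terminal value $\Phi(X_T^{t,x})$ and generator $F(s,X_s^{t,x},y,z,a_s)$. We assume the following.
\begin{description}
\item[(A1)] The functions $b,\sigma,\Phi,F$ are continuous, and $b,F$ are affine in $\gamma\in\Gamma$. The functions $b,\sigma$ are uniformly Lipschitz in $x$.
\item[(A2)] For some $q$, $|\Phi(x)-\Phi(x')|+|F(t,x,y,z,\gamma)-F(t,x',y,z,\gamma)|\le L(1+|x|^q+|x'|^q)|x-x'|$.
\item[(A3)] The function $F$ satisfies (H2) with any $\gamma\in\Gamma$ in place of $a_t$, uniformly in $(t,x,\gamma)$.
\end{description}
The affine dependence on $\gamma$ expresses the $ds$ and $d\langle B^i,B^j\rangle$ terms, and it gives (H1) for every $\beta$. Put
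\[
H(t,x,y,p,A)=\max_{\gamma\in\Gamma}\Big\{\tfrac12\tr(\sigma\gamma\sigma^\top A)+b(t,x,\gamma)\cdot p+F(t,x,y,\sigma^\top p,\gamma)\Big\},
\]
which is the operator of \cite{HJPS2} in different notation. We also write $\mathcal L^\gamma\psi=\frac12\tr(\sigma\gamma\sigma^\top D^2\psi)+b\cdot D\psi$.

\begin{theorem}\label{FK}
Let $G$ be arbitrary and assume (A1)--(A3). Then $u(t,x)=Y_t^{t,x}$ is the unique continuous viscosity solution with polynomial growth of
\[
\partial_tu+H(t,x,u,Du,D^2u)=0,\qquad u(T,\cdot)=\Phi .
\]
Moreover $Y_s^{t,x}=u(s,X_s^{t,x})$.
\end{theorem}

\begin{proof}
Step 1: continuity and the Markov property. The equation can be solved on the space generated by the increments of $B$ after $t$. By uniqueness, $u$ is deterministic. The usual conditional moment and Lipschitz estimates for $X$ hold under every $P\in\cP$, with constants independent of $P$. We combine them with Lemma \ref{opt} and \eqref{lin2}.

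Comparison with the zero triple gives polynomial growth of $u$. Comparison of $Y^{t,x}$ with $Y^{s,x'}$ on $[s,T]$ gives
\[
|Y_s^{t,x}-u(s,x')|\le C_\eta(1+|X_s^{t,x}|^q+|x'|^q)|X_s^{t,x}-x'|+C\eta .
\]
Taking $s=t$ shows that $u$ is continuous in $x$, uniformly in $t$. Letting $x'$ range over a countable dense set then gives $Y_s^{t,x}=u(s,X_s^{t,x})$. Comparison on $[t,s]$ with the constant triple $(u(s,x),0,0)$ gives, for $x$ in a bounded set,
\[
|u(t,x)-u(s,x)|\le C_\eta\big(\|u(s,X_s^{t,x})-u(s,x)\|_2+s-t\big)+C\eta .
\]
The norm tends to $0$ uniformly as $s-t\to0$, by the estimate in $x$. So $u$ is continuous.

Step 2: the viscosity property. It suffices to use smooth test functions $\psi$ whose derivatives have polynomial growth and which touch $u$ globally at $(t,x)$, $t<T$. Put
\[
\Theta(s,x',\gamma)=\big(\partial_t\psi+\mathcal L^\gamma\psi+F(\cdot,\cdot,\psi,\sigma^\top D\psi,\gamma)\big)(s,x'),
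\]
and write $X=X^{t,x}$. By It\^o's formula, $(\psi(\cdot,X),\sigma^\top D\psi(\cdot,X),0)$ is a solution with driver $h'=-(\partial_t\psi+\mathcal L^a\psi)(\cdot,X)$.

Suppose $u\le\psi$. Apply \eqref{lin1} to $Y^{t,x}$ and this triple on $[t,t+\delta]$, under a probability for which $K^{t,x}$ is constant. Here $r_s=\Theta(s,X_s,a_s)$, so
\[
0\le E_Q\int_t^{t+\delta}e_s\big(\Theta(s,X_s,a_s)+\eta\big)ds\le\delta\big(\max_\gamma\Theta(t,x,\gamma)+\eta\big)+o(\delta).
\]
The last inequality uses the continuity and polynomial growth of $\Theta$, and the moment bounds for $X$ and $D$. Letting $\delta\to0$ and then $\eta\to0$ gives $\max_\gamma\Theta(t,x,\gamma)\ge0$.

Suppose $u\ge\psi$. Exchange the two triples. The first one now has $K=0$, so we may use $P_\gamma$ for any $\gamma\in\Gamma$. We obtain $0\le\delta(-\Theta(t,x,\gamma)+\eta)+o(\delta)$. Hence $\max_\gamma\Theta(t,x,\gamma)\le0$.

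Step 3: uniqueness. After multiplying the unknown by $e^{Lt}$, we may assume that $F$ is non-increasing in $y$. Let $u_1,u_2$ be continuous viscosity solutions with polynomial growth. Put
\[
\varphi=\varepsilon e^{\lambda(T-t)}(1+|x|^2)^k+\eta(T-t),
\]
with $2k$ larger than their order of growth. For $\lambda$ large, depending on $k$ and $n_\eta$,
\[
\partial_t\varphi+\max_\gamma\big\{\mathcal L^\gamma\varphi+n_\eta|\sigma^\top D\varphi|_\gamma\big\}+\eta\le0 .
\]
By (A3), $u_2+\varphi$ is a supersolution. It dominates $u_1$ at $t=T$ and for large $|x|$.

We use the comparison principle on bounded cylinders \cite[Theorem 8.2 and its proof]{CIL}. It states that, for a continuous proper operator satisfying the structure condition (3.14) of \cite{CIL} uniformly in $t$, order on the parabolic boundary implies order inside. The terms of $H$ containing $A$ and $b$ satisfy that condition because $\sigma$ and $b$ are Lipschitz. For $p=\alpha(x-x')$, the term containing $F$ changes between $x$ and $x'$ by at most $C|x-x'|+Cn_{\eta'}\alpha|x-x'|^2+\eta'$, for every $\eta'>0$. So it satisfies the condition too. Thus $u_1\le u_2+\varphi$. Let $\varepsilon\to0$, then $\eta\to0$, and exchange $u_1$ and $u_2$.
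\end{proof}

\section{Girsanov transformation}

Let $b$ and $d^{ij}$ be bounded $\R^d$-valued processes that are limits of simple processes in the norm $\|\cdot\|_{D^p}$ for every $p$. This includes the bounded processes in the space $M_G^2$ used in \cite{HJPS2}. Put
\[
\mu_t=b_t+d_t^{ij}a_t^{ij},\qquad\bar B_t=B_t-\int_0^tb_sds-\int_0^td_s^{ij}d\langle B^i,B^j\rangle_s ,
\]
and consider the generator $F=\mu_t\cdot z$. For it, (H2) is equivalent to the existence of $n$ such that
\begin{equation}\label{mu}
|\mu_t\cdot z|\le n|z|_{a_t}\quad\text{for all }z .
\end{equation}
This is automatic if $G$ is non-degenerate. It means that $\mu=a\theta$ with $|\theta|_a\le n$. Under \eqref{mu}, let $Q^P$ have density $\exp(\int_0^T\theta dB-\frac12\int_0^T|\theta|_a^2ds)$ with respect to $P$. For $\xi\in L_G^\beta$, define $\tilde{\mathbb E}_t[\xi]=Y_t$ and $\tilde{\mathbb E}=\tilde{\mathbb E}_0$. By uniqueness, this family is time consistent.

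\begin{theorem}\label{gir}
\begin{enumerate}
\item[(i)] Let $G$ be arbitrary and assume \eqref{mu}. Then $\tilde{\mathbb E}[\xi]=\max_{P\in\cP}E_{Q^P}[\xi]$, and $\bar B$ is a $G$-Brownian motion under $\tilde{\mathbb E}$.
\item[(ii)] Let $b,d^{ij}$ be constant, and let $\Gamma$ contain a positive definite matrix. If \eqref{mu} fails for every $n$, there is $\xi\in\bigcap_pL_G^p$ for which $(\xi,F)$ has no solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The equation reads $dY=Zd\bar B+dK$. Under $Q^P$, the process $\bar B$ is a martingale with quadratic variation $\qv$. So $Y$ is a $Q^P$-supermartingale, and it is a martingale when $K_T=0$ $P$-a.s. With Lemma \ref{opt}, this gives the formula for $\tilde{\mathbb E}$.

It remains to show that $\tilde{\mathbb E}[\varphi(\bar B)]=\E[\varphi(B)]$ for $\varphi\in Lip(\Omega_T)$. The law of $\bar B$ under $Q^P$ belongs to $\cP$, which gives ``$\le$''.

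For the converse, take a step process as in Theorem \ref{rep}. On $[s_k,s_{k+1})$ it equals $\sigma_k(W)$, a Borel function of the path of $W$ up to $s_k$. On the Wiener space define $M$ and $\bar W$, interval by interval, by
\[
dM=\sigma_k(\bar W)dW,\qquad d\bar W=dW-\vartheta\,ds,\qquad\vartheta_s=\sigma_k(\bar W)^{\dagger}\mu_s(M).
\]
Here $\dagger$ denotes the pseudo-inverse, and $\vartheta$ is replaced by $0$ where its norm exceeds $n$. The law of $M$ belongs to $\cP$. By \eqref{mu}, the replacement occurs only on a null set, and $\sigma_k(\bar W)\vartheta=\mu(M)$.

Let $Q$ have as density the stochastic exponential of $\int\vartheta dW$. Under $Q$, the process $\bar W$ is a Brownian motion, and $\bar B(M)=\int\sigma(\bar W)d\bar W$. Evaluating the equation with $\xi=\varphi(\bar B)$ along $M$ shows that $Y(M)$ is a $Q$-supermartingale. Hence
\[
\tilde{\mathbb E}[\varphi(\bar B)]\ge E\Big[\varphi\Big(\int_0^\cdot\sigma(W)dW\Big)\Big].
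\]
Take the supremum over $\sigma$.

(ii) Write $\mu(\gamma)=b+d^{ij}\gamma_{ij}$. The positive definite matrices are dense in $\Gamma$. So there are positive definite $\gamma_k\in\Gamma$ and vectors $v_k$ with $|v_k|_{\gamma_k}\le2^{-k}$ and $\mu(\gamma_k)\cdot v_k\ge k$. Let $M^k$ be the martingale \eqref{M} with $v=v_k$ and $\epsilon=2^{-k}\sqrt T$. Then $\xi=\sum_k|M_T^k|$ belongs to every $L_G^p$, and $\xi\ge v_k\cdot B_T$ $P_{\gamma_k}$-a.s.

Suppose that $(\xi,F)$ has a solution. Then $Y$ is a supermartingale under the probability equivalent to $P_{\gamma_k}$ for which $B$ has drift $\mu(\gamma_k)$. Thus $Y_0\ge T\mu(\gamma_k)\cdot v_k\ge kT$ for every $k$, which is impossible.
\end{proof}

\begin{example}
Let $d=1$, $\Gamma=[0,1]$, $f(z)=z$ and $g=0$. The generator satisfies the Lipschitz assumptions of \cite{HJPS2}. By Theorem \ref{gir}(ii), equation \eqref{bsde} has no solution for some $\xi\in\bigcap_pL_G^p$.
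\end{example}

\end{document}
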